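# Interface foliation for the Allen–Cahn equation without the non-resonance condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pino, Kowalczyk, Wei and Yang constructed Allen–Cahn solutions with $m$ layers near a nondegenerate minimal hypersurface with $K=|A|^2+\mathrm{Ric}(\nu,\nu)>0$, for non-resonant $\varepsilon$. We obtain solutions for every small $\varepsilon$, and allow $K$ to vanish, in two cases. The first is ambient dimension two with any $m$, where our solutions have bounded Morse index. The second is ambient dimension three with $m=2$. In all dimensions we weaken the nondegeneracy hypothesis, bound the set of excluded $\varepsilon$, and find the asymptotics of the Morse index.

## 1. Results

Let $(M,g)$ be a closed manifold of dimension $N=n+1\ge2$. With $W(u)=(1-u^2)^2/8$, consider
$$\varepsilon^2\Delta u=W'(u),\qquad \mathcal E(u)=\int_M\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon W(u).$$
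Replacing $\varepsilon$ by $\varepsilon/\sqrt2$ gives the equation of [1]. The one-dimensional profile is $w(t)=\tanh(t/2)$, and $\int w'^2=2/3$.

Fix $m\ge2$. Let $\Sigma$ be a connected, closed, embedded, two-sided minimal hypersurface, which separates $M$ if $m$ is odd. Put $K=|A|^2+\mathrm{Ric}(\nu,\nu)$ and $J=\Delta_\Sigma+K$. We call $\Sigma$ *nondegenerate* if $\ker J=0$. We call it *nondegenerate up to isometries* if every element of $\ker J$ is the normal part of a Killing field of $M$.

A family $u_\varepsilon$ consists of *$m$-layer solutions with heights* $f=f_\varepsilon:\Sigma\to\mathbb R^m$ if, in Fermi coordinates $(y,z)$ near $\Sigma$,
$$u_\varepsilon=\sum_{j=1}^m(-1)^{j-1}w\Big(\frac z\varepsilon-f_j(y)\Big)+\frac{(-1)^{m-1}-1}2+o(1),\tag{1}$$
$|u_\varepsilon|\to1$ away from $\Sigma$, the nodal set consists of $m$ disjoint graphs converging to $\Sigma$, and $\mathcal E(u_\varepsilon)\to\frac23m|\Sigma|$. Throughout,
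$$E=\Big\{x\in\mathbb R^m:\sum x_j=0\Big\},\qquad c=\Big(j-\frac{m+1}2\Big)_{j=1}^m\in E .$$

### Previous results

* Del Pino, Kowalczyk, Wei and Yang [1] construct $m$-layer solutions along a sequence $\varepsilon_i\to0$ when $\Sigma$ is nondegenerate and $K>0$. For $N=2$ they impose an explicit gap condition on $\varepsilon$. They expect the Morse index to be $O(|\log\varepsilon|^a)$ for some $a$.
* Liu, Pacard and Wei [2] treat $N=m=2$ for all small $\varepsilon$ and compute the index, which is bounded. They assume that $\Sigma$ is nondegenerate and carries a nondegenerate *bouncing Jacobi field*. A bouncing Jacobi field is a continuous $\Phi\ge1$ which equals $1$ at finitely many points, has opposite nonzero one-sided slopes there, and solves $J\Phi=0$ elsewhere. Their assumptions hold for generic metrics when $K>0$. They leave $m\ge3$ as a likely generalization.
* Solutions for all $m$ and all small $\varepsilon$ are known in symmetric examples [4], and for isoparametric $\Sigma$ when $\mathrm{Ric}>0$ (Henry and Petean [3]).
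* Strictly stable hypersurfaces occur only with multiplicity one [4]. For $N=3$, multiple layers with bounded index force $\Sigma$ to carry a positive Jacobi field [5].

### New results

**Theorem 1.** Let $N=2$ and $m\ge2$. Suppose that $K\ge0$, $K\not\equiv0$, and $\Sigma$ is nondegenerate up to isometries. Fix any sufficiently large integer $k$. Then for **every** sufficiently small $\varepsilon$ there is an $m$-layer solution whose **index and nullity are bounded independently of $\varepsilon$**. The $C^0$ distance from $f/(2|\log\varepsilon|)$ to $\{\Phi c:\Phi\in\mathcal B_k\}$ tends to zero, where $\mathcal B_k$ is a compact set of bouncing Jacobi fields with exactly $k$ bounces.

**Theorem 2.** Let $N=3$. Suppose that $\Sigma$ is nondegenerate, $K\ge0$, and $\{K>0\}$ is connected. Then for **every** sufficiently small $\varepsilon$ there is a two-layer solution, with $f=2|\log\varepsilon|\,c+O(|\log\varepsilon|^{9/10})$.

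**Theorem 3.** Let $N,m\ge2$. Suppose that $K>0$ and $\Sigma$ is nondegenerate up to isometries. For each $b>0$ there is a set $\mathcal N\subset\mathbb R$ with $|\mathcal N\cap(T,\infty)|=O(T^{-b})$ such that the following holds. For all small $\varepsilon$ with $|\log\varepsilon|\notin\mathcal N$ there is an $m$-layer solution with $f=(2|\log\varepsilon|-\log|\log\varepsilon|)c+O(1)$, and
$$\frac{\operatorname{ind}u_\varepsilon}{|\log\varepsilon|^{n/2}}\longrightarrow\frac{|B^n_1|}{(2\pi)^n}\sum_{d=1}^{m-1}\big(d(d+1)\big)^{n/2}\int_\Sigma K^{n/2}.$$

Theorem 1 removes the gap condition of [1]. It also gives the case $m\ge3$ anticipated in [2], without any nondegeneracy assumption on the bouncing field. To my knowledge, Theorem 2 is the first construction of multiple layers for all small $\varepsilon$ above dimension two without a symmetric or isoparametric structure. Theorem 3 contains the existence statement of [1] in general dimension and confirms its expectation about the index.

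The solutions in Theorems 1 and 2 belong to different families from those of [1]. Existence for every small $\varepsilon$ is not proved here when $N\ge4$, or when $N=3$ and $m\ge3$.

Section 2 reduces all three theorems to the Jacobi–Toda functional. Notation introduced in Sections 3–5 is local to each section.

## 2. A variational reduction

This section is a variational version of the reduction in [1]. Put
$$\lambda=12\varepsilon^{-2},\qquad \omega=\exp(|\log\varepsilon|^{19/20}),\qquad\alpha=1/4 .$$
We write $\tilde O(a)$ for $O(\omega^Ca)$ with some fixed $C$. Note that $\omega^C=\varepsilon^{-o(1)}$. For $f:\Sigma\to\mathbb R^m$ set
$$d_j=f_{j+1}-f_j,\qquad V(f)=\sum_{j=1}^{m-1}e^{-d_j},\qquad Q(f)=\int_\Sigma|\nabla f|^2-K|f|^2,$$
$$\mathcal T(f)=\tfrac12Q(f)-\lambda\int_\Sigma V(f).$$
Gradients of functionals are taken in $L^2$. Define the convex set and the linear space
$$\mathcal O=\{f:\|f\|_{C^{2,\alpha}}<\omega,\ \lambda e^{-d_j}<\omega\text{ for all }j\},\qquad \mathcal S=\Big\{h\in C^{2,\alpha}:\sum h_j\perp\ker J\Big\}.$$

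**Proposition 4.** Let $\Sigma$ be nondegenerate up to isometries and let $\varepsilon$ be small. There is a smooth map $\mathcal O\ni f\mapsto u_f$ with
$$\mathcal E(u_f)=\mathrm{const}+\tfrac23\varepsilon^2(\mathcal T+\mathcal P)(f)$$
and the following properties.

(a) The functional $\mathcal P$, the map $\nabla\mathcal P:\mathcal O\to C^\alpha$, and the first two derivatives of this map are $O(\varepsilon^{1/2})$. Moreover $|D^2\mathcal P(h,h)|\le C\varepsilon^{1/2}\|h\|_{H^1}^2$.

(b) If $f$ is critical for $\mathcal T+\mathcal P$ under variations in $\mathcal S$, then $u_f$ is an $m$-layer solution with heights $f$. Its index and nullity are those of $D^2(\mathcal T+\mathcal P)(f)$.

*Proof.* In Steps 1–3, Hölder norms refer to the metric $\varepsilon^{-2}g$ unless stated otherwise.

*Step 1: the error.* Let $t=z/\varepsilon$. Let $\chi(t)$ be a cutoff equal to $1$ for $|t|\le\omega^2$ and to $0$ for $|t|\ge2\omega^2$. Let $U$ be the main term of (1), interpolated with $\pm1$ by $\chi$. Put
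$$w_j=(-1)^{j-1}w(t-f_j),\qquad Z_j=\chi w_j',\qquad S(u)=-\varepsilon^2\Delta u+W'(u).$$
The volume density in Fermi coordinates is $\mathsf j=1-\frac12Kz^2+O(z^3)$. Hence, on the support of $\chi$,
$$S(U)=\varepsilon^2\sum_j\big[(\Delta f_j+Kt)w_j'-|\nabla f_j|^2w_j''\big]+I+\tilde O(\varepsilon^3),\qquad I=W'(U)-\sum_jW'(w_j).$$

Consider the region where $f_j$ is the height nearest to $t$, and put $s=t-f_j$. There the tails of the other layers are $\tilde O(\min(\varepsilon,\varepsilon^2e^{|s|}))$. Since $W''(w)-1=-3w'$, Taylor expansion gives, with $d_0=d_m=\infty$,
$$I=-6w_j'\,(e^{-d_{j-1}-s}-e^{-d_j+s})+\tilde O\big(\min(\varepsilon^2,\varepsilon^3e^{|s|})\big).$$
Outside this region $Z_j=\tilde O(\varepsilon)$. Using $\int w'^2e^{\pm s}ds=4/3$, we obtain in $C^\alpha$
$$S(U)=\tilde O(\varepsilon^2),\qquad\int S(U)Z_j\,dt=-\tfrac23\varepsilon^2\,\nabla\mathcal T(f)_j+\tilde O(\varepsilon^3).\tag{2}$$

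*Step 2: linear theory.* Let $L=-\varepsilon^2\Delta+W''(U)$. Call $\phi$ *admissible* if $\int\phi Z_j\,dt=0$ on $\Sigma$ for all $j$. We claim that
$$\mathbb L(\phi,\mu)=\Big(L\phi-\sum_j\mu_j(y)Z_j/\mathsf j,\ \big(\textstyle\int\phi Z_j\,dt\big)_j\Big)$$
is an isomorphism $C^{2,\alpha}(M)\times C^\alpha(\Sigma)^m\to C^\alpha(M)\times C^{2,\alpha}(\Sigma)^m$ with uniformly bounded inverse.

Differentiating the constraints in $y$ and integrating by parts in $t$ gives
$$\Big\|\int (L\phi)Z_j\,dt\Big\|_{C^\alpha}\le\tilde O(\varepsilon)\|\phi\|_{C^{2,\alpha}}\quad\text{for admissible }\phi.\tag{3}$$
In proving the claim we may assume that the metric is a product on $|t|\le2\omega^2$, because this changes $\mathbb L$ by $\tilde O(\varepsilon)$. For the a priori bound we may take $\phi$ admissible, after subtracting a combination of the $Z_j$.

Suppose that the bound fails. By (3), there is a sequence with $\varepsilon\to0$, $\|\phi\|_{C^{2,\alpha}}=1$, and $\mu,L\phi\to0$ in $C^\alpha$. By Schauder estimates $\sup|\phi|$ stays bounded below. Centring at a maximum point of $|\phi|$ gives a nonzero bounded limit on $\mathbb R^N$. Either it solves $(-\Delta+1)\phi=0$, or it solves $(-\Delta+W''(w(t)))\phi=0$ and is orthogonal to $w'$. The first case is impossible. So is the second, since bounded solutions are multiples of $w'$ [1, Lemma 4.1].

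For surjectivity, put $L_0=1-\varepsilon^2\Delta$. The operators $L-L_0$ and $\gamma\mapsto L_0(\gamma Z_j)-Z_j(1-\varepsilon^2\Delta_\Sigma)\gamma$ are compact. Modulo compact operators, the Schur complement of $\mathbb L$ is therefore the invertible matrix $(\int Z_iZ_j\,dt)$ times $(1-\varepsilon^2\Delta_\Sigma)^{-1}$. Thus $\mathbb L$ has index zero, and the claim follows.

*Step 3: the reduced functional.* The contraction principle gives an admissible $\phi=\tilde O(\varepsilon^2)$ such that $u_f=U+\phi$ solves $S(u_f)=\sum\mu_jZ_j/\mathsf j$. By (2) and (3),
$$\mu=-\varepsilon^2\nabla\mathcal T(f)+\tilde O(\varepsilon^3).$$
Differentiating the constraints with respect to $f$ gives $\int Z_j\,Du_f[h]\,dt=(Bh)_j$, where
$$B_{ji}=\int(Z_j\,\partial_{f_i}U-\phi\,\partial_{f_i}Z_j)\,dt=-\tfrac23\delta_{ji}+\tilde O(\varepsilon).$$
So the gradient of $f\mapsto\mathcal E(u_f)$ is $B^T\mu$. Returning to the unscaled $C^\alpha$ norm costs a factor $\varepsilon^{-\alpha}$, and hence $\nabla\mathcal P=\tilde O(\varepsilon^{3/4})$. Integration along segments bounds $\mathcal P$, for a suitable additive constant.

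The function $w$ is holomorphic in a strip, with the same asymptotics. So the construction and its estimates extend holomorphically to complex $f$ within a small fixed $C^{2,\alpha}$ distance of $\mathcal O$; there $\mathbb L$ remains invertible by perturbation. Cauchy's estimates bound the derivatives of $\nabla\mathcal P$.

An operator that is bounded on a Banach space and symmetric for a continuous inner product has the same bound in the inner product norm [13]. Applying this to $(1-\Delta)^{-1}D\nabla\mathcal P$, with the $H^1$ inner product on $C^{2,\alpha}$, completes (a).

*Step 4: critical points.* The hypothesis of (b) says that $\nabla(\mathcal T+\mathcal P)(f)=\psi\,(1,\dots,1)$ for some $\psi\in\ker J$. Thus $\mu_j=-\varepsilon^2(1+o(1))\psi$. Choose a Killing field $Y$ with normal part $\psi$ and $\|Y\|_{C^1}\le C\|\psi\|_{L^2}$. On the support of $\chi$ we have $\varepsilon Yu_f=\psi\sum Z_j+o(1)\|\psi\|_{L^2}$. Invariance of the energy gives
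$$0=\int_MS(u_f)\,Yu_f=-\big(\tfrac23m+o(1)\big)\varepsilon^2\|\psi\|_{L^2}^2 .$$
(Compare [6] for multiplicity one.) So $\mu=0$ and $u_f$ is a solution. It is an $m$-layer solution because $\phi=\tilde O(\varepsilon^2)$ in the scaled $C^1$ norm.

*Step 5: the index.* Since $B$ is invertible, $C^{2,\alpha}(M)$ is the direct sum of the range of $Du_f$ and the admissible functions. Differentiating $S(u_f)=\sum\mu_jZ_j/\mathsf j$ at a point where $\mu=0$ shows that the summands are orthogonal for $D^2\mathcal E(u_f)$.

This form is positive on admissible functions. Indeed, $W''(u_f)\ge\frac12$ away from the layers. On each normal segment, use a partition of unity with derivatives $O(1/|\log\varepsilon|)$ to separate the layers, and use the coercivity of $-\partial_t^2+W''(w)$ on $(w')^\perp$. This proves (b). ∎

For Theorems 1 and 2 it is convenient to replace $\mathcal P$ by a function of finitely many modes. Let $\mathsf X$ be the space of $E$-valued functions spanned by eigenfunctions of $-\Delta_\Sigma$ with eigenvalue at most $\omega$. Let $\Pi$ be the orthogonal projection onto $\mathsf X$. The dimension of $\mathsf X$ is $\tilde O(1)$, and the $L^1$ and $C^3$ norms on it agree up to factors $\tilde O(1)$. Call $f:\Sigma\to E$ *tame* if $\|f\|_{C^3}\le\omega^{1/2}$ and $\lambda V(f)\le\omega^{1/2}$.

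**Lemma 5.** There is $\mathcal P_0:\mathsf X\to\mathbb R$ with $\|\mathcal P_0\|_{C^2}=\tilde O(\varepsilon^{1/2})$ and the following property. Every tame critical point of $\mathcal T+\mathcal P_0\circ\Pi$ lies within $\tilde O(\varepsilon^{1/2})$, in $C^{2,\alpha}$, of a function to which Proposition 4(b) applies.

*Proof.* Write $\mathcal S=\mathsf X\oplus\mathcal Y$ with $\Pi\mathcal Y=0$. Let $\mathcal Z$ be the set of tame $f$ with $\nabla\mathcal T(f)\in\mathsf X$.

The functional $\mathcal T$ splits into an $E$-valued part and a quadratic form in $\sum f_j$. The latter is nondegenerate on $(\ker J)^\perp$. On the convex set $\{\lambda V\le2\omega^{1/2}\}$ we have $D^2\mathcal T\ge\omega/2$ in the $E$-valued directions of $\mathcal Y$. By elliptic estimates, at each $f\in\mathcal Z$ the Hessian restricted to $\mathcal Y$ has an inverse of size $\tilde O(1)$ in Hölder norms.

Let $\xi\in\mathsf X$ lie within $\omega^{-C}$ of $\Pi f$, with $f\in\mathcal Z$ and $C$ large. The implicit function theorem gives an $E$-valued critical point $f_0(\xi)$ of $\mathcal T$ on $\xi+\mathcal Y$, close to $f$. By strict convexity it does not depend on the choice of $f$. A second application gives a critical point $f_1(\xi)$ of $\mathcal T+\mathcal P$ on $\xi+\mathcal Y$. The difference $f_1-f_0$ and its $\xi$-derivative are $\tilde O(\varepsilon^{1/2})$.

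Put $p=(\mathcal T+\mathcal P)(f_1)-\mathcal T(f_0)$. Then
$$\nabla p=\Pi\nabla(\mathcal T+\mathcal P)(f_1)-\Pi\nabla\mathcal T(f_0),\qquad\|p\|_{C^2}=\tilde O(\varepsilon^{1/2}).$$
Let $\mathcal P_0$ be $p$ times a cutoff of $C^2$ norm $\tilde O(1)$ which equals $1$ near $\Pi\mathcal Z$. A tame critical point $f$ of $\mathcal T+\mathcal P_0\circ\Pi$ lies in $\mathcal Z$, so $f=f_0(\Pi f)$. Its equation then says that $\Pi\nabla(\mathcal T+\mathcal P)(f_1(\Pi f))=0$. ∎

## 3. Proof of Theorem 3

The existence argument refines that of [1]. Define $\tau$ by $\lambda e^{-\tau}=\tau$. Then $\tau=2|\log\varepsilon|-\log|\log\varepsilon|+O(1)$ and $d\tau/d|\log\varepsilon|\to2$. For $E$-valued $h$,
$$\nabla\mathcal T(\tau c+h)=-Jh-\tau\big(Kc+\nabla V(h)\big).$$
The bracket vanishes at the function $h_0$ whose gaps satisfy $e^{-d_j}=\frac12j(m-j)K$. There $D^2V(h_0)=KA_0$, where
$$\langle A_0x,x\rangle=\tfrac12\sum_jj(m-j)(x_{j+1}-x_j)^2 .$$
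The matrix $A_0$ preserves polynomials in $j$ of degree at most $d$, and multiplies the coefficient of $j^d$ by $d(d+1)/2$. So its eigenvalues on $E$ are $d(d+1)/2$, for $1\le d<m$.

Since $A_0$ is invertible on $E$, for any $P$ we can solve recursively for $h^P=\sum_{i=0}^P\tau^{-i}h_i$ with $\nabla\mathcal T(\tau c+h^P)=O(\tau^{-P})$. On $E$-valued functions the linearization is
$$L_\tau=-J-\tau D^2V(h^P),\qquad\partial_\tau L_\tau=-KA_0+O(\tau^{-1})\le-\kappa<0 .$$
Each ordered eigenvalue of $L_\tau$ therefore decreases at rate at least $\kappa$. By Weyl's law, only $O(T^{n/2})$ of them meet $[-1,1]$ for $\tau\in[T,2T]$. Hence the set of $\tau\in[T,2T]$ for which some eigenvalue has modulus below $\tau^{-b-n/2}$ has measure $O(T^{-b})$. Exclude these values and sum over dyadic intervals.

For the remaining $\tau$, the linearization on $\mathcal S$ has an inverse of size $O(\tau^{b'})$ in Hölder norms, with $b'$ independent of $P$. The second derivative of $\nabla\mathcal T$ is $O(\tau)$, and $\mathcal P$ is exponentially small in $\tau$. For $P>2b'+1$, the contraction principle gives a critical point $f=\tau c+h_0+o(1)$ of $\mathcal T+\mathcal P$ on $\mathcal S$. Proposition 4 applies.

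The Hessian at $f$ lies between the two forms
$$\int_\Sigma(1\pm o(1))|\nabla h|^2-\tau K\langle A_0h,h\rangle\pm o(\tau)|h|^2 .$$
Diagonalizing $A_0$ and applying the semiclassical Weyl law gives the index formula. ∎

## 4. Proof of Theorem 1

Here $\Sigma$ is a circle with arclength $t$. Define $\rho\sim2|\log\varepsilon|$ by $\lambda e^{-\rho}=\rho^2$, and write $f=\rho(c+x)$ with $x(t)\in E$. Up to a constant, $\rho^{-2}(\mathcal T+\mathcal P_0\circ\Pi)$ equals
$$\int\Big(\tfrac12|\dot x|^2-V(\rho x)-\tfrac12K|x|^2-Kc\cdot x\Big)dt+\mathcal P_1(\Pi x),\qquad\|\mathcal P_1\|_{C^2}=\tilde O(\varepsilon^{1/2}).\tag{4}$$
Its critical points are the periodic orbits of
$$H_g=\tfrac12|v|^2+V(\rho x)+\tfrac12K|x|^2+(Kc-g(t))\cdot x$$
for which $g=\nabla\mathcal P_1(\Pi x)$. We will find an orbit on which all $m$ particles collide, almost simultaneously, $k$ times. It will come from a local maximum in finitely many variables, so no nondegeneracy of the orbit is needed.

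### 4.1 The limit problem

As in [2], for $s=(s_1,\dots,s_k)\in\Sigma^k$ let
$$\mathcal A(s)=\inf\Big\{\tfrac12Q(y)-\int Ky:\ y\in H^1(\Sigma),\ y(s_l)=0\text{ for all }l\Big\}\in[-\infty,0).$$
Competitors vanishing near the $s_l$ are dense, so $\mathcal A$ is upper semicontinuous. For large $k$, equally spaced points give $\mathcal A\ge-Ck^{-2}$. Thus $\mathcal A$ attains a finite maximum on a compact set $\mathcal M$.

Let $s\in\mathcal M$. The form $Q$ is positive definite on $H_0^1$ of each complementary interval, since otherwise multiples of the first Dirichlet eigenfunction would give $\mathcal A=-\infty$. So the minimizer $y=y_s$ is unique, and $\ddot y+K(y+1)=0$ on each interval. By the maximum principle there are two possibilities on a given interval. Either $K\equiv y\equiv0$, or $y>0$ with nonzero slopes at both ends. The second occurs at least once.

The $s_l$ are distinct, because moving a repeated point to a place where $y>0$ would increase $\mathcal A$. We label them in cyclic order, and put $\nu_l^\pm=\pm\dot y(s_l^\pm)$. The first variation is
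$$\partial_{s_l}\mathcal A=\tfrac12\big((\nu_l^+)^2-(\nu_l^-)^2\big).$$
So $\nu_l^+=\nu_l^-=:\nu_l$, and positivity propagates around the circle. Thus $1+y_s$ is a bouncing Jacobi field with $k$ bounces. We set $\mathcal B_k=\{1+y_s:s\in\mathcal M\}$.

If a fixed interval on which $K>0$ contained no $s_l$, then $\mathcal A$ would be at most a negative constant independent of $k$. Hence for large $k$, which we now fix, **some $K(s_l)$ is positive**.

Let $s$ be near $\mathcal M$. Let $J_l>0$ be the value at $s_{l+1}$ of the Jacobi field with value $0$ and slope $1$ at $s_l$. A Jacobi field on $[s_l,s_{l+1}]$ with end values $b,b'$ has $Q=\alpha_lb^2+\beta_lb'^2-2bb'/J_l$, for some constants $\alpha_l,\beta_l$. Put
$$q_s(b)=\sum_l\big(\alpha_lb_l^2+\beta_lb_{l+1}^2+2b_lb_{l+1}/J_l\big).$$
At $s\in\mathcal M$, move $s_l$ with velocity $-b_l/\nu_l$. The variation of $y$ is then the piecewise Jacobi field with values $\pm b_l$ at $s_l^\pm$. Differentiating the first variation, and using $\ddot y(s_l^\pm)=-K(s_l)$, gives
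$$D^2\mathcal A=q_s(b)-2\sum_l\frac{K(s_l)}{\nu_l}b_l^2\le0 .\tag{5}$$

Let $R$ reverse the order of the coordinates in $\mathbb R^m$, so that $Rc=-c$. Let $\xi=(\xi_l)\in(E\cap c^\perp)^k$. Let $\psi_\xi$ be the vector-valued piecewise Jacobi field with values $\xi_l$ at $s_l^+$ and $R\xi_l$ at $s_l^-$. Write $a_\pm=\max(\pm a,0)$, compute $Q$ interval by interval, and define
$$D_s(\xi)=\frac12Q(\psi_\xi)-\sum_lK(s_l)\sum_{i<j}\frac1{2(j-i)}\left[\frac{(\xi_{l,j}-\xi_{l,i})_-^2}{\nu_l^+}+\frac{(\xi_{l,j}-\xi_{l,i})_+^2}{\nu_l^-}\right].$$
The next lemma is the key to treating $m\ge3$.

**Lemma 6.** There is $\kappa>0$ such that $D_s(\xi)\le-\kappa|\xi|^2$ for all $s$ near $\mathcal M$.

*Proof.* Consider the symmetric operator on $\mathbb R^m$
$$(Tx)_i=\sum_{j\ne i}\frac{x_i-x_j}{|i-j|}.$$
For $x_i=i^d$ we have
$$(Tx)_i=\sum_{a=0}^{d-1}i^{d-1-a}\Big(\sum_{j<i}j^a-\sum_{j>i}j^a\Big).$$
This is a polynomial in $i$ with leading term $2(1+\frac12+\dots+\frac1d)\,i^d$. (It is a discrete form of Tuck's identity for Legendre polynomials.) So the discrete orthogonal polynomials diagonalize $T$, with eigenvalues $0,2,3,\frac{11}3,\dots$. The first two eigenvectors are $(1,\dots,1)$ and $c$. Therefore
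$$\sum_{i<j}\frac{(x_j-x_i)^2}{j-i}\ge3|x|^2\qquad\text{for }x\in E\cap c^\perp .$$

Let $s\in\mathcal M$ and $b_l=|\xi_l|$. By Cauchy–Schwarz, $Q(\psi_\xi)\le q_s(b)$. Hence, by (5),
$$2D_s(\xi)\le q_s(b)-3\sum_l\frac{K(s_l)}{\nu_l}b_l^2\le0 .$$
Suppose that $D_s(\xi)=0$. Then $b$ lies in the kernel of the semidefinite form (5), and $b_l=0$ whenever $K(s_l)>0$. If $b_l=0$, the $l$-th kernel equation reads $b_{l-1}/J_{l-1}+b_{l+1}/J_l=0$. Since $b\ge0$, both neighbours vanish, and so $b=0$. Homogeneity, continuity and compactness finish the proof. ∎

Fix a small neighbourhood $\mathcal U$ of $\mathcal M$, on whose closure Lemma 6 holds and $\nu_l^\pm>0$. Note that $\max_{\partial\mathcal U}\mathcal A<\max\mathcal A$.

### 4.2 Action-angle variables

Let $\mathcal C=\{p\in E:p_1<\dots<p_m\}$. For $(\theta,p)\in E\times\mathcal C$ put $\sigma_0=1$ and
$$\sigma_j=\sum_{|I|=j}e^{\rho\sum_{i\in I}\theta_i}\prod_{i\in I,\ i'\notin I}|p_i-p_{i'}|^{-1},\qquad X_j=\frac1\rho\log\frac{\sigma_{m+1-j}}{\sigma_{m-j}} .$$
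We use Ruijsenaars' theorem ([7]; see [8, (1.1)–(1.4)]), rescaled and restricted to zero centre of mass:

*The map $(\theta,p)\mapsto(x,v)=(X,\partial_\theta X\,p)$ is a symplectomorphism $E\times\mathcal C\to E\times E$, and $\frac12|v|^2+V(\rho x)=\frac12|p|^2$.*

Let $P_\theta$ be a permutation which sorts $\theta$ increasingly, and let $\gamma=\min_{i\neq j}|\theta_i-\theta_j|$. In $\sigma_j$, the largest exponential exceeds the others by a factor at least $e^{\rho\gamma}$. So for $p$ in compact subsets of $\mathcal C$,
$$\begin{aligned}&|X-P_\theta\theta|+|\partial_pX|+|\partial_p^2X|\le C/\rho,\\&|\partial_\theta X-P_\theta|+|\partial_\theta\partial_pX|+\rho^{-1}|\partial_\theta^2X|+V(\rho X)\le Ce^{-\rho\gamma}.\end{aligned}\tag{6}$$

### 4.3 Broken orbits

Below, $r>0$ is small, and then $\rho$ is large depending on $r$. Constants are independent of both.

**Lemma 7.** Let $s\in\overline{\mathcal U}$, $|\xi|\le r$, and $g\in\mathsf X$ with $\|g\|_\infty\le1/\rho$. On each interval $[s_l,s_{l+1}]$ there is a unique orbit of $H_g$ with
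$$\theta(s_l)=\xi_l,\qquad\theta(s_{l+1})=\xi_{l+1},\qquad|p(s_l)-\nu_l^+c|\le\sqrt r .$$
It depends smoothly on $(s,\xi,g)$ and satisfies $x=y_sc+O(r)$. The map $g\mapsto x$ is uniformly Lipschitz in $L^\infty$.

*Proof.* Fix $\eta>0$ such that $|\dot y|$ is bounded below within distance $2\eta$ of the endpoints. Start an orbit at $(\xi_l,p_0)$, with $|p_0-\nu_l^+c|\le\sqrt r$. Define the *unfolded orbit* $(\vartheta,\pi)$ to be $(\theta,p)$ on $[s_l,s_l+\eta]$, $(x,v)$ in the middle, and $(R\theta,Rp)$ on $[s_{l+1}-\eta,s_{l+1}]$.

As long as $(\vartheta,\pi)$ stays in a small fixed neighbourhood of $(yc,\dot yc)$, the following statements hold by (6).

* The two changes of variables are within $O(1/\rho)$ of the identity in $C^1$.
* In the middle, $V(\rho x)$ and its derivatives are exponentially small.
* On each end piece, every difference $\vartheta_i-\vartheta_j$ is monotone, with speed bounded below. Hence $\int e^{-\rho\gamma}dt=O(1/\rho)$.
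* Up to errors $O(1/\rho)$ in $L^1$, the equations are
$$\dot\vartheta=\pi,\qquad\dot\pi=-K(\vartheta+c)+e,\qquad e=K(c-P_\vartheta^Tc).\tag{7}$$

The term $e$ is bounded and vanishes when $\vartheta\in\mathcal C$. The pair $(yc,\dot yc)$ solves (7) with $e=0$.

Put $r'=r+|p_0-\nu_l^+c|$. The path $\vartheta$ enters $\mathcal C$ within time $O(r)$. By Gronwall's inequality, $(\vartheta,\pi)-(yc,\dot yc)=O(r')$ until $\vartheta$ leaves $\mathcal C$. This can only happen within $O(r')$ of $s_{l+1}$. So the same bound holds on the whole interval, which justifies the statements above.

Next linearize the exact equations. By (6), up to coefficients of size $O(1/\rho)$ in $L^1$, we get
$$\delta\dot\vartheta=\delta\pi,\qquad\delta\dot\pi=(-K+B(t))\,\delta\vartheta,\qquad|B|\le C\rho e^{-\rho\gamma}.$$
Thus
$$\int|B|\,dt\le C,\qquad\int|B|\,(t-s_l)(s_{l+1}-t)\,dt\le Cr' .$$
The first bound shows that the fundamental matrix is bounded. In particular, if $\delta\vartheta(s_l)=0$, then $|\delta\vartheta(t)|\le C(t-s_l)|\delta p_0|$. Duhamel's formula for the Jacobi equation and the second bound now give
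$$\frac{\partial\vartheta(s_{l+1})}{\partial p_0}=J_l\,\mathrm{Id}+O(\sqrt r).$$
At $p_0=\nu_l^+c$ we have $\vartheta(s_{l+1})=O(r)$. Hence $\vartheta(s_{l+1})=R\xi_{l+1}$ for exactly one $p_0$ in the ball, and for this $p_0$ we have $r'=O(r)$. Smoothness and the Lipschitz bound follow from the same linearized equations. ∎

By the contraction principle there is a unique such $g$ with $g=\nabla\mathcal P_1(\Pi x)$, and it is $C^1$ in $(s,\xi)$. On the resulting broken orbit define
$$\Psi(s,\xi)=\sum_l\int_{s_l}^{s_{l+1}}(p\cdot\dot\theta-H_0)\,dt+\mathcal P_1(\Pi x).$$
The differential of the last term is that of $\int g\cdot x$ with $g$ frozen. So the first variation formula for the action gives, with $p_l^\pm=p(s_l^\pm)$,
$$d\Psi=\sum_l(p_l^--p_l^+)\cdot d\xi_l+\big(H_g(s_l,\xi_l,p_l^+)-H_g(s_l,\xi_l,p_l^-)\big)\,ds_l .$$
At a critical point, $p_l^+-p_l^-$ is parallel to $c$ and the two energies agree. Along the segment between $p_l^-$ and $p_l^+$ we have $c\cdot\partial_pH_g=c\cdot p+O(1/\rho)>0$. So $p_l^+=p_l^-$. **Thus critical points of $\Psi$ give critical points of (4).**

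### 4.4 A local maximum

We claim that, uniformly on $\overline{\mathcal U}\times\{|\xi|\le r\}$ as $\rho\to\infty$,
$$\Psi(s,\xi)=|c|^2\mathcal A(s)+D_s(\xi)+O(r^3)+o(1).\tag{8}$$

Write $p\cdot d\theta-v\cdot dx=d\Gamma$. Then $\partial_p\Gamma=-v\cdot\partial_pX=O(1/\rho)$. Only $p$ jumps at the $s_l$. So, up to $o(1)$, $\Psi$ equals the integral in (4) computed interval by interval. In that integral, $\int V(\rho x)\,dt\to0$.

It suffices to check (8) along sequences for which $(s,\xi)$ converges. By (7), a subsequence of the unfolded orbits converges uniformly on each interval to a pair $(\vartheta,\dot\vartheta)$. The limit solves $\ddot\vartheta+K(\vartheta+c)=e$, where $e$ is bounded and supported within $O(r)$ of the endpoints. The Dirichlet Green function is $O(r)$ there. Hence
$$\vartheta=yc+\psi_\xi+\zeta,\qquad\zeta(s_l^\pm)=0,\qquad\|\zeta\|_\infty=O(r^2),\qquad Q(\zeta)=-\int e\cdot\zeta=O(r^3).$$

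We have the identity $c\cdot P_\vartheta\vartheta=c\cdot\vartheta+\sum_{i<j}(\vartheta_j-\vartheta_i)_-$. So the limit of $\Psi$ is
$$\tfrac12Q(\vartheta)-\int Kc\cdot\vartheta-\int K\sum_{i<j}(\vartheta_j-\vartheta_i)_- .$$
Since $\psi_\xi\perp c$, the first two terms equal $|c|^2\mathcal A(s)+\frac12Q(\psi_\xi)+\frac12Q(\zeta)$. For $0\le t-s_l\le Cr$,
$$\vartheta_j-\vartheta_i=(j-i)\nu_l^+(t-s_l)+\xi_{l,j}-\xi_{l,i}+O(r^2).$$
The same formula holds before $s_l$, with $\nu_l^-(s_l-t)$ and $R\xi_l$ in place of $\nu_l^+(t-s_l)$ and $\xi_l$. Integrating the negative parts gives the remaining terms of $D_s(\xi)$, with error $O(r^3)$. This proves (8).

On $\mathcal M\times\{0\}$, (8) gives $\Psi\ge|c|^2\max\mathcal A-Cr^3-o(1)$. On the boundary of the domain, Lemma 6 and the choice of $\mathcal U$ give $\Psi\le|c|^2\max\mathcal A-\kappa r^2+Cr^3+o(1)$ for small $r$. So $\Psi$ has an interior maximum for every large $\rho$.

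On the corresponding orbit $V(\rho x)\le C$, and the equation gives $\|f\|_{C^3}\le\rho^C$. Thus $f$ is tame, and Lemma 5 yields the solution. Letting $r\to0$ and shrinking $\mathcal U$ to $\mathcal M$, slowly as $\varepsilon\to0$, gives the stated convergence of the heights.

### 4.5 The index

By Proposition 4 it suffices to bound the index and nullity of
$$\int\tfrac12|\dot h|^2-C\big(1+\rho^2V(\rho x)\big)|h|^2 .$$
Near each $s_l$, each difference $\theta_i-\theta_j$ has exactly one zero $t_*$. By (6),
$$\rho^2V(\rho x(t))\le C+C\sum_{t_*}\rho^2e^{-\kappa'\rho|t-t_*|},$$
with $\kappa'>0$ and at most $k\binom m2$ terms.

Require $h$ to vanish at each $t_*$. For a large fixed $A$, Hardy's inequality absorbs the corresponding term on $|t-t_*|\ge A/\rho$. Require also that $h$ vanish on a grid of mesh $a/\rho$ in each interval $|t-t_*|\le A/\rho$, and on a grid of mesh $a$ in $\Sigma$. For a small fixed $a$, Poincaré's inequality absorbs the remaining terms. So the form is positive on a subspace of bounded codimension. ∎

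## 5. Proof of Theorem 2

For $m=2$, put $f=-qc$. Then
$$2\mathcal T(f)=\mathcal I(q):=\tfrac12Q(q)-2\lambda\int_\Sigma e^q .$$
We construct a critical point with $k\asymp|\log\varepsilon|$ Liouville bubbles, placed at a critical point of a Coulomb energy. Chu and Stern [9] use minimizers of a related energy to double minimal surfaces of index one. Here the index is arbitrary, and we find an equidistributed critical point by min-max.

Let $G$ denote both $(-\Delta-K)^{-1}$ and its kernel. Nondegeneracy implies $A:=\int K>0$. Let $\varkappa$ be the probability measure with density $K/A$, and put $G_0=G+1/A$ as a kernel. Since $GK=-1$, we have $G_0\varkappa=0$.

By uniformization there are conformal charts of fixed size, centred at each $x\in\Sigma$ and isometric there, which take values in $T_x\Sigma$ and depend smoothly on $x$. In these charts
$$G(y,y')=\mathsf N(y-y')+H_x(y,y'),\qquad\mathsf N(y)=-\tfrac1{2\pi}\log|y|,\qquad H_x\in C^1 .$$
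Put $H(x)=H_x(0,0)$. This is a $C^1$ function.

### 5.1 A critical point of the Coulomb energy

For a configuration $x=(x_1,\dots,x_k)$ of distinct points, set $\ell=k^{-10}$ and
$$\mathcal W(x)=\sum_{i\ne j}G_0(x_i,x_j),\qquad\mu=e^{\ell^2\Delta}\sum_i\delta_{x_i},\qquad\nu=\mu-k\varkappa .$$
Write $\|\nu\|$ for the $H^{-1}$ norm, and let $\mathcal D=\{x:\|\nu\|<k^{4/5}\}$.

**Proposition 8.** Fix $C_0$ and let $k$ be large. Suppose that $F\in C^1(\mathcal D)$ satisfies $|F-\mathcal W|\le C_0k$ and $|\nabla_{x_i}(F-\mathcal W)|\le C_0$ for all $i$. Then $F$ has a critical point. At any critical point, $\operatorname{dist}(x_i,x_j)\ge k^{-4}/C$ for $i\ne j$.

*Proof.* *Step 1: coercivity.* Let $e_1,\dots,e_d$ be an $L^2(K\,dA)$-orthonormal basis of eigenfunctions $-\Delta e_b=\lambda_bKe_b$ with $0<\lambda_b<1$. Possibly $d=0$. Define $a(x)\in\mathbb R^d$ by $a_b=\sum_ie_b(x_i)$. The potential $\psi=G\nu=G_0\mu$ satisfies
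$$\int K\psi=0,\qquad(\lambda_b-1)\int Ke_b\psi=a_b+o(1),\qquad\|\psi\|_{H^1}\asymp\|\nu\| .$$

The kernel $G_0$ is the Green function of $-\Delta$ plus a Lipschitz kernel. Heat smoothing increases the former by at most $C\ell^2$ and changes the latter by $O(\ell)$. Each smoothed diagonal term is $O(\log k)$. So $\mathcal W\ge Q(\psi)-Ck\log k$. Since $1$ is not an eigenvalue, we conclude that
$$\|\nu\|^2/C\le\mathcal W+C|a|^2+Ck\log k .\tag{9}$$

*Step 2: first variation.* Let $Y$ be a smooth vector field, acting on all points simultaneously. We prove a commutator estimate in the spirit of [12]:
$$d\mathcal W[Y]=2k\int Y\psi\,d\varkappa+O_Y(\|\nu\|^2+k).\tag{10}$$
The kernel $(Y_x+Y_{x'})G_0(x,x')$ is bounded and has gradient $O(1/\operatorname{dist})$. Smoothing therefore changes it by $O(\ell/(\ell+\operatorname{dist}))$.

For $2\ell\le s\le C$, the lower bound for the heat kernel shows that the number of pairs at distance at most $s$ is bounded by
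$$Cs^2\big\|e^{(s^2-\ell^2)\Delta}\mu\big\|_{L^2}^2\le C(s^2k^2+\|\nu\|^2).$$
Summing over dyadic $s$ gives $d\mathcal W[Y]=2\int Y\psi\,d\mu+O_Y(\|\nu\|^2+k)$. Finally, integration by parts gives
$$\int Y\psi\,d\nu=-\int Y\psi\,(\Delta\psi+K\psi)=O_Y(\|\nu\|^2).$$
This proves (10).

*Step 3: a linking disc.* If $\varphi\in H^1$ and $K\nabla\varphi=0$, then $\varphi$ is constant on the connected set $\{K>0\}$, so $\int Ke_b\varphi=0$. By the Hahn–Banach theorem, for each $\eta\in(0,1)$ there are smooth fields $Y_b$ with
$$\Big|\int Y_b\varphi\,d\varkappa-\int Ke_b\varphi\Big|\le\eta\|\varphi\|_{H^1}\quad\text{for all }\varphi .$$

Choose $k$ independent points with law $\varkappa$. The expectation of $\|\nu\|^2$ is $O(k\log k)$. The probability that two points lie within $k^{-2}$ of each other tends to zero. So there is a $k^{-2}$-separated configuration $x^0$ whose measures $\mu^0,\nu^0$ satisfy $\|\nu^0\|^2\le Ck\log k$.

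Put $R=k^{3/4}$. For $|\beta|\le4R/k$, let $\Phi_\beta$ be the time-one flow of $\sum\beta_bY_b$, and let $x^\beta=\Phi_\beta(x^0)$. In $H^{-1}$,
$$(\Phi_\beta)_*\mu^0-k\varkappa=k\sum\beta_bKe_b+O(\eta R)+o(R).$$
By separation, $\mathcal W(x^\beta)$ differs from the $G$-energy of this measure by $O(k\log k)$. Hence, for large $k$,
$$a(x^\beta)=k\beta+O(\eta R)+o(R),\qquad\mathcal W(x^\beta)+C_0k\le C_1R^2,\tag{11}$$
with constants independent of $\eta$. Define
$$\mathcal K=\{x\in\mathcal D:|a|\le5R,\ F\le C_1R^2\}.$$
By (9), $\|\nu\|\le C_2R$ on $\mathcal K$, with $C_2$ independent of $\eta$. Also $\mathcal W\to\infty$ at collisions. So $\mathcal K$ is compact. For small $\eta$ it contains the disc $\{x^\beta\}$, by (9) and (11).

*Step 4: deformation.* At a point of $\mathcal K$ with $|a|\ge R/2$, take $Y=\sum a_bY_b/|a|$. By (10) and the choice of the $Y_b$,
$$dF[Y]\le-2k|a|+C\eta kR+C_\eta R^2,\qquad d|a|[Y]\ge k-C\eta k-C_\eta R .$$
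Fix $\eta$ small. For large $k$ the first quantity is negative and the second is positive.

Suppose that $F$ has no critical point in $\mathcal K$. A partition of unity gives a smooth field near $\mathcal K$ which strictly decreases $F$ and equals $Y$ where $|a|\ge R$. Multiply it by a cutoff equal to $1$ for $|a|\le R$ and to $0$ for $|a|\ge2R$. The resulting forward flow preserves $\mathcal K$ and $\mathcal K\cap\{|a|\ge R\}$, and it fixes the boundary of the disc.

By (11) and degree theory, at every time the image of the disc contains a point with $a=0$. (For $d=0$ this is trivial.) The earlier trajectory of this point lies in $\mathcal K\cap\{|a|\le R\}$, where $F$ decreases at a definite rate. For large times this contradicts the boundedness of $F$ on $\mathcal K$.

*Step 5: separation.* We use the polynomial device from Stieltjes' electrostatics. At a critical point, $|\nabla_{x_i}\mathcal W|\le C_0$ for all $i$. In the chart centred at $x_1$, choose a disc of radius comparable to $1$ whose boundary is at distance at least $1/(Ck)$ from all the points. Let $z_i\in\mathbb C$ be the points inside it. Then
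$$F_i:=\sum_{j\ne i}\frac1{z_i-z_j}=O(k^2),\qquad\frac{P''}P=\sum_i\frac{2F_i}{z-z_i}\quad\text{for }P=\prod_i(z-z_i).$$
Suppose that $z_1=0$ and $|z_2|=s$. Choose a circle about $0$, with radius in $[s,2s]$, at distance at least $s/(4k)$ from all the zeros. On it $|P''|\le Ck^4s^{-1}|P|$. Since $P$ has two zeros in the enclosed disc, the interpolation remainder formula gives $\max|P|\le8s^2\max|P''|$ on that disc. The maximum principle now gives $s\ge k^{-4}/C$. ∎

### 5.2 The bubble ansatz

The ansatz and norms follow [10], but we must track their dependence on $k$. Put
$$\Lambda=(\log\lambda)^{9/10},\qquad k=\Big\lceil\frac A{8\pi}(\log\lambda+\Lambda)\Big\rceil,\qquad r=e^{-\Lambda/2}.$$
We write $a\lesssim b$ for $|a|\le r^{-o(1)}b$. Every fixed power of $k$ is $\lesssim1$, and every fixed power of $1/r$ is $o(\omega^{1/2})$.

Let $\Omega\subset\mathcal D$ consist of the configurations whose mutual distances exceed $k^{-5}$, and let $x\in\Omega$. Pair $\psi$ with $e^{\ell^2\Delta}\delta_y$, whose $H^{-1}$ norm is $O(\sqrt{\log k})$. This gives
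$$8\pi\sum_{x_j\ne y}G(y,x_j)=-\log\lambda-\Lambda+o(\Lambda)\tag{12}$$
whenever $y$ is one of the points or is at distance at least $k^{-7}$ from all of them. Define
$$P_i=8\pi\Big(H(x_i)+\sum_{j\ne i}G(x_i,x_j)\Big),\qquad8r_i^2=2\lambda e^{P_i}.$$
By (12), $r_i=r^{1+o(1)}$.

In the chart at $x_i$, with a fixed radial cutoff $\chi$, set
$$V_i\,dA=\chi\frac{8r_i^2\,dy}{(r_i^2+|y|^2)^2},\qquad Z_{ia}=\frac{r_iy_a}{r_i^2+|y|^2}\ \ (a=1,2),\qquad B_i=\{|y|<k^{-6}\}.$$
From now on $V=\sum V_i$ and $U=GV$. We use the norm
$$\|g\|_*=\sup\frac{|g|}{1+\sum\varpi_i},\qquad\varpi_i=\frac{r_i\,1_{B_i}}{(r_i+|y|)^3}.$$
Then $\|g\|_{L^1}+\|Gg\|_\infty\lesssim\|g\|_*$.

Near $x_i$ we have
$$GV_i=-2\log(r_i^2+|y|^2)+8\pi H_{x_i}(y,0)+O(r_i).$$
Outside $B_i$, the difference $GV_i-8\pi G(\cdot,x_i)$ is $\lesssim r$ in $C^1$. The oscillation of $\sum_{j\ne i}GV_j$ on $B_i$ is bounded. Consequently, on $B_i$,
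$$2\lambda e^U=V_i\Big[1+b_i+4\pi\nabla_{x_i}\mathcal W\cdot y+O(r_i+|y|)+O\big(r^{-o(1)}(r+|y|)^2\big)\Big],\tag{13}$$
where $b_i\lesssim r$ is a constant. Outside the discs, (12) gives $\lambda e^U+V\lesssim r^2$. Therefore
$$\|2\lambda e^U-V\|_*\lesssim r .\tag{14}$$

**Lemma 9.** For each bounded $g$ there are a unique bounded $\phi$ and unique numbers $t_{ia}$ with
$$(-\Delta-K-V)\phi=g+\sum t_{ia}V_iZ_{ia},\qquad\int V_iZ_{ia}\phi=0\quad\text{for all }i,a.$$
Moreover $\|\phi\|_\infty+|t|\lesssim\|g\|_*$.

*Proof.* *The model problem.* On $\mathbb R^2$ put
$$V_0=\frac8{(1+|y|^2)^2},\qquad Z_0=\frac{|y|^2-1}{|y|^2+1},\qquad Z_a=\frac{y_a}{1+|y|^2}.$$
The bounded solutions of $\Delta\phi+V_0\phi=0$ are spanned by $Z_0,Z_1,Z_2$ [11]. Suppose that $\sigma=O((1+|y|)^{-3})$, that $b$ is a constant, and that
$$\phi=b+\mathsf N*\sigma,\qquad\sigma=V_0\Big(\phi+\sum_{a=1,2} t_aZ_a\Big)+g,\qquad|g|\le\beta(1+|y|)^{-3}.$$
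We have $\mathsf N*(V_0Z_0)=Z_0-1$ and $\mathsf N*(V_0Z_a)=Z_a$. Testing against $Z_0$ and $Z_a$ gives $\int\sigma=\int gZ_0$ and $\kappa t_a=-\int gZ_a$, where $\kappa=\int V_0Z_1^2$. Thus
$$\Big|\int\sigma\Big|+|t|\le C\beta .\tag{15}$$

The operator $\phi\mapsto\mathsf N*(V_0\phi)$ is compact for the norm $\sup(1+|y|)^{-1/2}|\phi|$. By (15), its fixed points have zero mass $\int V_0\phi$, so they tend to zero at infinity. They are therefore spanned by $Z_1,Z_2$. The Fredholm alternative gives
$$|\phi|\le C\Big(\beta+|b|+\sum_{a=1,2}\Big|\int V_0Z_a\phi\Big|\Big)(1+|y|)^{1/2}.\tag{16}$$

*The problem on $\Sigma$.* It is Fredholm of index zero, so it suffices to prove the estimate. Put $S=\|\phi\|_\infty+|t|$ and $\beta=\|g\|_*+rS$. Decompose $(-\Delta-K)\phi=\sigma_0+\sum\sigma_i$, where
$$\sigma_i=1_{B_i}V_i\Big(\phi+\sum_at_{ia}Z_{ia}\Big)+\frac{\varpi_i}{1+\varpi_i}\,g .$$
Then $\|\sigma_0\|_\infty\lesssim\beta$ and $\int|y||\sigma_i|\lesssim\beta$. Let $m_i=\int\sigma_i$.

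On $B_i$, the function $\phi-\mathsf N*(\sigma_i\,dA)$ has gradient $\lesssim S+\|g\|_*$. Its value $b_i'$ at the centre satisfies $b_i'\lesssim\beta+\max_j|m_j|$. Since $|y|V_i\lesssim r\varpi_i$ on $B_i$, the function $b_i'+\mathsf N*(\sigma_i\,dA)$, rescaled by $r_i$, solves the model problem with error $\lesssim\beta(1+|y|)^{-3}$. Truncation at $\partial B_i$ contributes an error of the same size, and the constraints hold up to errors $\lesssim\beta$.

By (15), $m_i\lesssim\beta$ and $t_{ia}\lesssim\beta$ for all $i$. Hence the constant in the rescaled problem, $b_i'-\frac{m_i}{2\pi}\log r_i$, is $\lesssim\beta$. Now (16) gives $\|\sigma_i\|_*\lesssim\beta$. Thus $S\lesssim\|g\|_*+rS$, and the last term can be absorbed. ∎

### 5.3 The reduced energy

Let $\mathcal P_2(q)=2\mathcal P_0(\Pi(-qc))$. Its gradient, and the Lipschitz constant of that gradient in $L^\infty$, are smaller than any power of $r$. By (14), Lemma 9 and the contraction principle, there is $q_x=U+\phi$, of class $C^1$ in $x\in\Omega$, with
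$$\nabla(\mathcal I+\mathcal P_2)(q_x)=\sum t_{ia}V_iZ_{ia},\qquad\int V_iZ_{ia}\phi=0,\qquad\|\phi\|_\infty+|t|\lesssim r .\tag{17}$$
Set $\Psi(x)=(\mathcal I+\mathcal P_2)(q_x)$.

*The value of $\Psi$.* By (14) and (17), $\Psi$ equals $\frac12\int UV-8\pi k$ up to an error $\lesssim r$. To the same accuracy,
$$\int UV_i=8\pi P_i-16\pi\log r_i^2+\mathrm{const}=-8\pi P_i+\mathrm{const},$$
with constants independent of $x$. Hence
$$\Psi=\mathrm{const}-32\pi^2\Big(\mathcal W+\sum_iH(x_i)+\mathcal R\Big),\qquad\mathcal R\lesssim r .\tag{18}$$

*The gradient of $\Psi$.* Put $\zeta_{ia}=G(V_iZ_{ia})$. Direct computation gives
$$\|\zeta_{ia}-1_{B_i}Z_{ia}\|_\infty\lesssim r,\qquad\|\partial_{x_i^a}V-4r_i^{-1}V_iZ_{ia}\|_{L^1}\lesssim1,\qquad\|\partial_x(V_iZ_{ia})\|_{L^1}\lesssim r^{-1}.$$
Differentiating the constraints in (17), we obtain
$$\partial_{x_i^a}\Psi=\sum_{j,b}t_{jb}\Big(\int\zeta_{jb}\,\partial_{x_i^a}V-\int\phi\,\partial_{x_i^a}(V_jZ_{jb})\Big)=\frac{4\kappa}{r_i}t_{ia}+O(r^{-o(1)}|t|).\tag{19}$$
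In particular, $t=0$ at every critical point of $\Psi$.

To compute $t$, test (17) against $\zeta_{ia}$. The term $\int\zeta_{ia}(-\Delta-K)\phi$ vanishes by the constraints. The constraints also give $\int\zeta_{ia}V\phi\lesssim r^2$. Using (13) and $\int V_0Z_1y_1=2\pi$, we find
$$\kappa t_{ia}=-\int_{B_i}Z_{ia}(2\lambda e^U-V_i)+O(r^{2-o(1)})=-8\pi^2r_i\,\partial_{x_i^a}\mathcal W+O(r_i).$$
Together with (18) and (19), this gives $|\nabla_{x_i}\mathcal R|\le C$.

*Conclusion.* Choose a cutoff $\Theta$ on configurations with $|\nabla\Theta|\le k^C$. We take $\Theta=0$ if some mutual distance is below $2k^{-5}$, and $\Theta=1$ if all of them exceed $3k^{-5}$. Proposition 8 applies to
$$F=\mathcal W+\sum_iH(x_i)+\Theta\mathcal R .$$
Its critical point $x$ is $k^{-4}/C$-separated. So $\Theta=1$ near $x$, and $x$ is critical for $\Psi$. Thus $q_x$ is critical for $\mathcal I+\mathcal P_2$.

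By (12) and the expansion of $U$, we have $q_x=-\log\lambda+O(\Lambda)$ and $\lambda e^{q_x}\le r^{-3}$. Elliptic estimates give $\|q_x\|_{C^3}\le r^{-C}$. So $f=-q_xc$ is tame. Lemma 5 and Proposition 4 give the required solution for every small $\varepsilon$. ∎
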